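\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[A short proof of improved time-decay]{A short proof of the improved time-decay for scaling critical electromagnetic Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J10, 35Q41.}
\keywords{Schr\"odinger equation, electromagnetic potentials, weighted dispersive estimates, Weber's integral}

\begin{abstract}
Let $H$ be a scaling critical electromagnetic Schr\"odinger operator on $\R^n$ whose angular part $L$ is nonnegative. Fanelli, Grillo and Kova\v r\'{\i}k showed that the $L^1\to L^\infty$ decay $t^{-n/2}$ of $e^{-itH}$ implies the decay $t^{-n/2-g}$ of $|x|^{-g}e^{-itH}|x|^{-g}$, where $g$ is determined by the lowest eigenvalue of $L$. We prove this theorem from Parseval's identity, one classical Bessel integral and the Cauchy--Schwarz inequality. No eigenvalue asymptotics or elliptic estimates are needed, and the resulting constant is explicit. The method also applies to the heat semi-group.
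\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Let $n\geq2$, let $A\in W^{1,\infty}(\Sp^{n-1},\R^n)$ be tangent to the unit sphere, that is, $A(\theta)\cdot\theta=0$, and let $a\in W^{1,\infty}(\Sp^{n-1},\R)$. We study the unitary group generated in $L^2(\R^n)$ by
\begin{equation}\label{eq:H}
H=\left(-i\nabla+\frac{A(x/|x|)}{|x|}\right)^2+\frac{a(x/|x|)}{|x|^2}.
\end{equation}
In polar coordinates $H=-\partial_r^2-\frac{n-1}{r}\,\partial_r+r^{-2}L$, where
\begin{equation}\label{eq:L}
L=(-i\nabla_{\Sp^{n-1}}+A)^2+a .
\end{equation}
Fix an orthonormal basis $(\psi_k)_{k\geq1}$ of $L^2(\Sp^{n-1})$ with $L\psi_k=\mu_k\psi_k$ and $\mu_1\leq\mu_2\leq\dots$. We suppose throughout that $\mu_1\geq0$. Then \eqref{eq:H} is nonnegative on $C_0^\infty(\R^n\setminus\{0\})$, and $H$ will denote its Friedrichs extension. We set
\begin{equation}\label{eq:g}
d=\frac{n-2}{2},\qquad \beta_k=\sqrt{d^2+\mu_k},\qquad g=\beta_1-d\geq0 .
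\end{equation}

Fanelli, Felli, Fontelos and Primo \cite{f3p-1} expressed the kernel of $e^{-itH}$ as a series in the $\psi_k$ and the Bessel functions $J_{\beta_k}$. Expansions of this type on cones go back to Cheeger and Taylor \cite{ct}. The series has been used to show that $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim t^{-n/2}$ in the following cases:
\begin{itemize}
\item[(i)] $n=3$, $A=0$ and $a$ is a nonnegative constant \cite{f3p-1};
\item[(ii)] $n=2$ and $\mu_1>0$ \cite{f3p-2}.
\end{itemize}
For the Aharonov--Bohm field, Grillo and Kova\v r\'{\i}k \cite{gk} found that spatial weights yield a faster decay. Fanelli, Grillo and Kova\v r\'{\i}k \cite{fgk} then proved that this gain follows from the unweighted estimate for every operator \eqref{eq:H}. Later work treats higher angular modes \cite{f3p-3}, an Aharonov--Bohm field added to a uniform one \cite{wang}, and certain metric cones \cite{jz,taira}.

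The purpose of this note is to give a simpler proof of the main result of \cite{fgk}. In the following statement only the value of the constant is new.

\begin{theorem}[{\cite[Thm.~1.1]{fgk}}]\label{thm-main}
Let $n\geq2$ and let $H$ be as above, with $\mu_1\geq0$. Suppose that
\begin{equation}\label{eq:hyp}
\|e^{-itH}\|_{L^1(\R^n)\to L^\infty(\R^n)}\leq C_0\,t^{-\frac n2},\qquad t>0 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\big\||x|^{-g}\,e^{-itH}\,|x|^{-g}\big\|_{L^1(\R^n)\to L^\infty(\R^n)}\leq C\,t^{-\frac n2-g},\qquad t>0,
\end{equation}
with $C=2^{-g}\max\{C_0,\ e\,(4\pi)^{n/2}\,C_0^2\}$.
\end{theorem}

\begin{remark}
As in \cite{fgk}, we separate variables and note that \eqref{eq:hyp} already gives the required kernel bound where $|x||y|\geq2t$. The difficulty is to sum the Bessel series where $|x||y|<2t$. In \cite{fgk} this is done term by term. That requires the growth rate of $\mu_k$ and a polynomial bound on $\|\psi_k\|_\infty$, the latter derived from Sobolev, diamagnetic and Nash inequalities, semi-group domination and ultracontractivity, with separate cases $n=2$, $n=3$ and $n\geq4$.

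We replace all of these steps by a second use of the hypothesis. Parseval's identity turns \eqref{eq:hyp} into a bound for $\sum_kJ_{\beta_k}(z)^2|\psi_k|^2$, and a Gaussian average in $z$ turns $J_{\beta_k}(z)^2$ into a multiple of $I_{\beta_k}(1)$, which majorizes the power series of $J_{\beta_k}$ on $[0,1]$. Bounding an eigenfunction expansion by a diagonal sum is a familiar device for heat kernels, see \cite[Ch.~2]{da}. We are not aware of an earlier proof in which that sum is controlled by \eqref{eq:hyp} itself.
\end{remark}

\begin{remark}
The only property of $L$ used below is that it has an orthonormal eigenbasis with nonnegative eigenvalues. In particular, the proof and the constant are unchanged if $A$ and $a$ are merely bounded and measurable, with $H$ and $L$ defined by their quadratic forms.
\end{remark}

\noindent As observed in \cite{fgk}, the results of \cite{f3p-1,f3p-2} make the conclusion unconditional in two situations.

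\begin{corollary}
Estimate \eqref{eq:main} holds for some $C$ in case {\rm(i)}, where $g=\sqrt{a+1/4}-1/2$, and in case {\rm(ii)}, where $g=\sqrt{\mu_1}$.
\end{corollary}

\section{\bf Proof of Theorem \ref{thm-main}}\label{sec:proof}

\noindent We use two facts about Bessel functions of order $\nu\geq0$. The series of $J_\nu$ is obtained from
\[
I_\nu(z)=\sum_{m\geq0}\frac{(z/2)^{\nu+2m}}{m!\,\Gamma(\nu+m+1)}
\]
by inserting the signs $(-1)^m$. Hence
\begin{equation}\label{eq:series}
|J_\nu(z)|\leq I_\nu(z)\leq z^\nu I_\nu(1),\qquad 0<z\leq1 .
\end{equation}
The second fact is Weber's integral \cite[\S13.31, Eq.~(1)]{wat}: for $r,s,t>0$,
\begin{equation}\label{eq:weber}
\int_0^\infty e^{-tz^2}J_\nu(rz)\,J_\nu(sz)\,z\,dz=\frac1{2t}\,e^{-\frac{r^2+s^2}{4t}}\,I_\nu\Big(\frac{rs}{2t}\Big).
\end{equation}

The representation of the flow is needed for one angular mode at a time only. If $u(r\theta)=\sum_ku_k(r)\psi_k(\theta)$, the quadratic form of $H$ equals
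\[
\sum_k\int_0^\infty\big(|u_k'|^2+\mu_k\,r^{-2}|u_k|^2\big)\,r^{n-1}\,dr .
\]
Thus, after conjugation by $r^{(n-1)/2}$, the operator $H$ acts on the $k$-th mode as the Friedrichs realization of $-\partial_r^2+(\beta_k^2-\frac14)r^{-2}$ in $L^2(0,\infty)$. The propagator of this half-line operator is classical; it is computed from the Hankel transform and the same integral \eqref{eq:weber} in \cite[Sect.~3.2]{kt}. At time $t=\frac12$, and for $\phi\in C_0^\infty(0,\infty)$, the formula reads
\begin{equation}\label{eq:mode}
\big(e^{-iH/2}(\phi\,\psi_k)\big)(r\theta)=-i\,\psi_k(\theta)\int_0^\infty e^{\frac i2(r^2+s^2)}\,j_k(rs)\,\phi(s)\,s^{n-1}\,ds,
\end{equation}
where
\[
j_k(z)=e^{-i\pi\beta_k/2}\,z^{-d}\,J_{\beta_k}(z).
\]

Now assume \eqref{eq:hyp}. A bounded operator from $L^1(\R^n)$ to $L^\infty(\R^n)$ has an integral kernel whose $L^\infty$ norm equals the operator norm (the Dunford--Pettis theorem). We may therefore write the kernel of $e^{-iH/2}$ as
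\begin{equation}\label{eq:K}
-i\,e^{\frac i2(|x|^2+|y|^2)}\,K(x,y),\qquad\text{where}\quad |K|\leq M:=2^{n/2}C_0 .
\end{equation}
Compare this with \eqref{eq:mode}, letting $\phi$ run through a countable dense set of test functions. For almost every $(r,s,\theta)$ and all $k$ we get
\[
\int_{\Sp^{n-1}}K(r\theta,s\omega)\,\psi_k(\omega)\,d\omega=j_k(rs)\,\psi_k(\theta).
\]
These are the coefficients of the bounded function $\omega\mapsto K(r\theta,s\omega)$ in the orthonormal basis $(\overline{\psi_k})$. So, for almost every $(r,s,\theta)$,
\begin{equation}\label{eq:exp}
K(r\theta,s\omega)=\sum_k j_k(rs)\,\psi_k(\theta)\,\overline{\psi_k(\omega)}\qquad\text{in }L^2(\Sp^{n-1},d\omega).
\end{equation}
This is the series of \cite{f3p-1}, but no result on its pointwise convergence is being used.

\begin{lemma}\label{lem}
If \eqref{eq:hyp} holds, then for almost every $\theta\in\Sp^{n-1}$
\begin{equation}\label{eq:diag}
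\sum_kI_{\beta_k}(1)\,|\psi_k(\theta)|^2\leq B:=e\,(2\pi)^{n/2}M^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K} and Parseval's identity for \eqref{eq:exp},
\[
z^{2-n}\sum_kJ_{\beta_k}(z)^2\,|\psi_k(\theta)|^2\leq|\Sp^{n-1}|\,M^2\qquad\text{for a.e. }(z,\theta).
\]
Integrate over $z\in(0,\infty)$ against $e^{-z^2/2}z^{n-1}\,dz$. The right side gives $M^2\int_{\R^n}e^{-|y|^2/2}\,dy=(2\pi)^{n/2}M^2$. On the left all terms are nonnegative, and \eqref{eq:weber} with $r=s=1$ and $t=\frac12$ gives $e^{-1}\sum_kI_{\beta_k}(1)|\psi_k(\theta)|^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Write $x=r\theta$, $y=s\omega$ and $z=rs$. If $z\leq1$, then $|j_k(z)|\leq z^gI_{\beta_k}(1)$ by \eqref{eq:series}, since $\beta_k-d\geq g$. The Cauchy--Schwarz inequality and Lemma \ref{lem} give
\[
\sum_k|j_k(z)|\,|\psi_k(\theta)|\,|\psi_k(\omega)|\leq z^g\sum_kI_{\beta_k}(1)\,|\psi_k(\theta)|\,|\psi_k(\omega)|\leq B\,z^g
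\]
for almost all $\theta,\omega$. Hence $|K(x,y)|\leq Bz^g$ almost everywhere in this region, by \eqref{eq:exp}. If $z\geq1$, then $|K(x,y)|\leq M\leq Mz^g$, since $g\geq0$.

As $H$ is homogeneous of degree $-2$, the kernel of $e^{-itH}$ has modulus
\[
(2t)^{-\frac n2}\,\Big|K\Big(\frac x{\sqrt{2t}},\frac y{\sqrt{2t}}\Big)\Big|\leq\max\{M,B\}\,(2t)^{-\frac n2-g}\,|x|^g\,|y|^g .
\]
This is \eqref{eq:main}, with the stated constant.
\end{proof}

\section{\bf The heat semi-group}\label{sec:heat}

\noindent The sum in \eqref{eq:diag} is, up to a constant factor, the heat kernel of $H$ on the diagonal. For this reason the same argument gives the parabolic counterpart of Theorem \ref{thm-main}. This section is not needed for the proof above.

\begin{theorem}\label{thm-heat}
Let $\mu_1\geq0$ and suppose that $\|e^{-tH}\|_{L^1\to L^\infty}\leq C_1t^{-n/2}$ for all $t>0$. Then
\[
\big\||x|^{-g}\,e^{-tH}\,|x|^{-g}\big\|_{L^1(\R^n)\to L^\infty(\R^n)}\leq e\,2^{-g}\,C_1\,t^{-\frac n2-g},\qquad t>0 .
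\]
\end{theorem}

\begin{proof}
On the $k$-th mode, $e^{-tH}$ has the kernel
\[
p_k(t;r,s)=\frac{(rs)^{-d}}{2t}\,e^{-\frac{r^2+s^2}{4t}}\,I_{\beta_k}\Big(\frac{rs}{2t}\Big)
\]
with respect to $s^{n-1}ds$, see \cite[Sect.~3.2]{kt}. By \eqref{eq:weber} and the unitarity of the Hankel transform, $\int_0^\infty p_k(t;r,s)^2s^{n-1}ds=p_k(2t;r,r)$.

Let $G$ be the kernel of $e^{-H/2}$, so that $|G|\leq2^{n/2}C_1$. As in Section \ref{sec:proof}, it has the expansion \eqref{eq:exp} with $p_k(\frac12;r,s)$ in place of $j_k(rs)$. Parseval's identity shows that, for almost every $(r,\theta)$,
\begin{align*}
\sum_kp_k(1;r,r)\,|\psi_k(\theta)|^2&=\int_{\R^n}|G(r\theta,y)|^2\,dy\\
&\leq\|e^{-H/2}\|_{L^2\to L^\infty}^2=\|e^{-H}\|_{L^1\to L^\infty}\leq C_1 .
\end{align*}
Let $r\to\sqrt2$ along a sequence of radii for which this holds for almost every $\theta$. Fatou's lemma yields
\begin{equation}\label{eq:diag-heat}
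\sum_kI_{\beta_k}(1)\,|\psi_k(\theta)|^2\leq e\,2^{n/2}C_1\qquad\text{for a.e. }\theta .
\end{equation}
By \eqref{eq:series}, $p_k(\frac12;r,s)\leq(rs)^gI_{\beta_k}(1)$ when $rs\leq1$. The proof of Theorem \ref{thm-main}, with \eqref{eq:diag-heat} in place of \eqref{eq:diag}, now gives $|G(x,y)|\leq e\,2^{n/2}C_1|x|^g|y|^g$. The claim follows by scaling.
\end{proof}

\begin{remark}
If $a\geq0$, the diamagnetic inequality $|e^{-tH}u|\leq e^{t\Delta}|u|$ allows the choice $C_1=(4\pi)^{-n/2}$. Theorem \ref{thm-heat} then recovers \cite[Thm.~3.1]{fgk}, with a constant that is bounded independently of $A$ and $a$.
\end{remark}

\end{document}
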